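# The cohomology of punctured products of one-point compactifications: a short proof of the sharp theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in ZFC the degrees in which a punctured product of one-point compactifications of discrete spaces has nonzero $\mathbb F_2$-cohomology. Nonvanishing is proved by writing down one cocycle and restricting it to a diagonal. Theorem A of Schachner (arXiv:2602.02976) is false as stated in every degree $k\ge2$. Our argument proves every instance in which its conclusion is true, with no hypothesis on cardinal exponentiation or cofinality. Schachner's Theorems B and C follow in full, and his two numbered questions are answered.

## 1. Introduction

We work in ZFC. Let $\kappa_0\le\dots\le\kappa_n$ be infinite cardinals, and let $\kappa_j\cup\{\infty\}$ be the one-point compactification of the discrete space $\kappa_j$. Put
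$$X=X(\vec\kappa)^-=\prod_{j=0}^n(\kappa_j\cup\{\infty\})\setminus\{(\infty,\dots,\infty)\}.$$
Cohomology means sheaf cohomology, with constant coefficients $\mathbb F_2$ unless a sheaf is specified.

### Previous results

Wiegand observed that $H^1(X(\aleph_0,\aleph_1)^-)\ne0$ (see [1, Example 2.4]). Aoki [1, Theorem 2.8 and Remark 2.9] proved that $H^n(X)\neq0$ if $\kappa_i\ge\aleph_i$ for all $i$. Schachner [6] obtained the converse and stated three main theorems.

* **Theorem A of [6].** Let $0<k<n$. If $\kappa_{n-k}<\operatorname{cf}\kappa_j$ for all $j>n-k$, and $2^{\kappa_0}\ge\kappa_{n-k+1}$, then $H^k(X)\ne0$.
* **Theorem B of [6].** If $X$ has a $k$-sheer partition (defined in §5), then $H^{k+1}(X)=0$, and the restriction $H^k(X)\to H^k(X(\vec\lambda)^-)$ is onto whenever $\vec\lambda\le\vec\kappa$ coordinatewise.
* **Theorem C of [6].** Let $B\subseteq\{0,\dots,n\}$ have $k+1$ elements. If some nontrivial $k$-cocycle on $X(\vec\kappa|_B)^-$ is the limit of the coboundaries of a continuous family of cochains (see §5), then $H^k(X)\ne0$.

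I know of no treatment of these statements other than [6].

### What is new

For $k\ge1$, consider the condition
$$k\le n\quad\text{and}\quad \kappa_{n-k+i}\ge\aleph_i\ \text{ for } i=1,\dots,k. \tag{$*_k$}$$

**Main Theorem.** *Let $k\ge1$.*

1. *If $(*_k)$ holds, then $H^k(X)\ne0$.*
2. *If $(*_k)$ fails, then $H^k(X;\mathcal F)=0$ for every sheaf $\mathcal F$ of abelian groups on $X$.*

**Theorem A cannot be proved as printed.** The tuple $(\aleph_0,\aleph_0,\aleph_1,\aleph_1)$ with $k=2$ is a counterexample (§4). Part 1 is its sharp replacement: by part 2, it covers every tuple for which the conclusion of Theorem A is true.

The whole proof of part 1 is in §2. It needs no computation of the cardinalities of function rings, no pigeonhole argument on cofinal subsets of a product order, and no injection into $2^{\kappa_0}$. Part 2 is proved in §3. Theorems B and C then follow in §5, without the separate cochain constructions that [6] uses for each.

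Lemma 1 is Aoki's, and Lemma 2 is classical. Both are proved below. Functions supported on a diagonal, and cocycles supported on the index sets containing the last $k$ indices, appear in [6, §3]. The new step in part 1 is to place Aoki's parity function on the diagonal and pull the coboundary equation back along that diagonal.

### Standard facts

We use only textbook sheaf theory (see, for example, [3]): flasque resolutions, long exact and Mayer–Vietoris sequences, and Leray's theorem on acyclic covers. Cohomology takes topological sums to products. A topological sum of profinite sets has no higher cohomology for any sheaf, because every open cover is refined by an open partition, which makes the global sections functor exact.

For nonempty $A\subseteq\{0,\dots,n\}$, let
$$D_A=\{x\in X: x_j\ne\infty\text{ for all }j\in A\},\qquad D_j=D_{\{j\}}.$$
Fixing the coordinates in $A$ partitions $D_A$ into compact open sets, which we call its *slices*. The slices are profinite, so $D_A$ has no higher cohomology.

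By Leray's theorem, $H^*(X)$ is computed by the Čech complex of the cover $D_0,\dots,D_n$, as in [1, Proposition 2.5]. A $k$-cochain is a family of continuous maps $f_A:D_A\to\mathbb F_2$ indexed by the sets $A$ of size $k+1$, and
$$(df)_B=\sum_{j\in B}f_{B\setminus\{j\}}\big|_{D_B}.$$

## 2. Nonvanishing

Let $P_k=\omega_0\times\dots\times\omega_k$, and let $E_k\subseteq P_k$ consist of the tuples all of whose entries are even ordinals. An *$i$-line* is a subset of $P_k$ obtained by fixing every coordinate except the $i$-th. A function is *almost constant* if it is constant outside a finite set.

**Lemma 1 (Aoki).** *The indicator $1_{E_k}:P_k\to\mathbb F_2$ is not a sum $h_0+\dots+h_k$ in which each $h_i$ is almost constant on every $i$-line.*

*Proof.* This is clear for $k=0$. Let $k\ge1$, and suppose there is such a sum. There are $\aleph_{k-1}$ many $k$-lines, and $h_k$ has finitely many exceptional points on each. Choose an even $\beta<\omega_k$ and an odd $\gamma<\omega_k$, neither of which is the last coordinate of an exceptional point. Then $h_k(\cdot,\beta)=h_k(\cdot,\gamma)$. Adding the equations at $\beta$ and at $\gamma$ gives
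$$1_{E_{k-1}}=\sum_{i<k}\bigl(h_i(\cdot,\beta)+h_i(\cdot,\gamma)\bigr),$$
which is impossible by induction. ∎

**Proof of part 1.** Put $m=n-k$ and $T=\{m+1,\dots,n\}$. By $(*_k)$, we can define an injection
$$\delta:P_k\to X,\qquad \delta(t_0,\dots,t_k)=(\underbrace{t_0,\dots,t_0}_{m+1},t_1,\dots,t_k).$$
The variable $t_i$ occupies the set of positions $I_i$, where $I_0=\{0,\dots,m\}$ and $I_i=\{m+i\}$ for $i\ge1$. The definition of the product topology gives:

> **(L)** The image under $\delta$ of an $i$-line converges to a point of $X$ whose coordinates equal $\infty$ exactly on $I_i$.

Here convergence means that each neighbourhood of the point contains all but finitely many points of the image.

*The cocycle.* Let $u:X\to\mathbb F_2$ be the indicator of $\delta(E_k)$. For $|A|=k+1$, put
$$f_A=\begin{cases}u|_{D_A}&\text{if }T\subseteq A,\\ 0&\text{otherwise.}\end{cases}$$
If $T\subseteq A$, then $A=T\cup\{a\}$ for some $a\le m$, so the coordinates of $\delta(t)$ in $A$ determine $t$. Each slice of $D_A$ therefore contains at most one point of $\delta(E_k)$, and such a point is isolated. Hence $f_A$ is continuous.

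A set of size $k+2$ has either zero or two subsets of size $k+1$ containing $T$. Hence $df=0$.

*It is not a coboundary.* Suppose $f=dg$. Take the component at $A=T\cup\{0\}$ and compose with $\delta$:
$$1_{E_k}=g_T\circ\delta+\sum_{i=1}^k g_{A\setminus\{m+i\}}\circ\delta .$$
By (L), the image of a $0$-line converges to a point of $D_T$, where $g_T$ is continuous. So the first term is almost constant on every $0$-line. For $i\ge1$, the image of an $i$-line converges to a point of $D_{A\setminus\{m+i\}}$, so the $i$-th term of the sum is almost constant on every $i$-line. This contradicts Lemma 1. ∎

## 3. Vanishing

Write $\operatorname{cd}U\le r$ if $H^q(U;\mathcal F)=0$ for all $q>r$ and all abelian sheaves $\mathcal F$ on $U$. Throughout, $r$ is a nonnegative integer.

The next lemma is the sheaf form of a classical bound on homological dimension; compare Auslander [2], Osofsky [4] and Pierce [5].

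**Lemma 2.** *If $U\subseteq X$ is a union of at most $\aleph_r$ compact open sets, then $\operatorname{cd}U\le r$.*

*Proof.* Write $U=\bigcup_{\xi<\omega_r}K_\xi$ with each $K_\xi$ compact open, and put $U_\beta=\bigcup_{\xi<\beta}K_\xi$ for $\beta\le\omega_r$. If $r=0$, then $U$ is the topological sum of the profinite sets $K_\xi\setminus U_\xi$, and we are done.

Let $r\ge1$. By induction, $\operatorname{cd}U_\beta\le r-1$ for all $\beta<\omega_r$. Take a flasque resolution $\mathcal I^\bullet$ of a sheaf on $U$, and a cocycle $z\in\mathcal I^q(U)$ with $q>r$. We construct sections $w_\beta\in\mathcal I^{q-1}(U_\beta)$ for $\beta\le\omega_r$, each extending the earlier ones, with $dw_\beta=z|_{U_\beta}$.

Start with $w_0=0$, and glue at limit stages. Given $w_\beta$ with $\beta<\omega_r$, choose $w\in\mathcal I^{q-1}(U_{\beta+1})$ with $dw=z|_{U_{\beta+1}}$. Then $w_\beta-w|_{U_\beta}$ is a cocycle of degree $q-1>r-1$, so it equals $dv$ for some $v\in\mathcal I^{q-2}(U_\beta)$. By flasqueness, $v$ extends to a section $\tilde v$ on $U_{\beta+1}$. Put $w_{\beta+1}=w+d\tilde v$.

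At the last stage we obtain $z=dw_{\omega_r}$. ∎

**Lemma 3.** *If $U\subseteq X$ is open and $\operatorname{cd}U\le r$, then $\operatorname{cd}(U\cup D_j)\le r+1$ for every $j$.*

*Proof.* Let $\mathcal F$ be a sheaf on $U\cup D_j$, and let $q>r+1$. For each slice $K$ of $D_j$, the set $U\cap K$ is clopen in $U$, so its cohomology is a direct summand of that of $U$. Therefore
$$H^{q-1}(U\cap D_j;\mathcal F)=\prod_K H^{q-1}(U\cap K;\mathcal F)=0.$$
Also $H^q(U;\mathcal F)=0$ and $H^q(D_j;\mathcal F)=0$. The Mayer–Vietoris sequence gives $H^q(U\cup D_j;\mathcal F)=0$. ∎

**Proof of part 2.** Since $\operatorname{cd}D_0\le0$, Lemma 3 gives $\operatorname{cd}X\le n$. This settles the case $k>n$.

Otherwise there is $i\in\{1,\dots,k\}$ such that $\kappa_j\le\aleph_{i-1}$, where $j=n-k+i$. The set $D_0\cup\dots\cup D_j$ is a union of at most $\aleph_{i-1}$ slices, so it has $\operatorname{cd}\le i-1$ by Lemma 2. Add the remaining $k-i$ sets $D_{j+1},\dots,D_n$ one at a time. Lemma 3 gives
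$$\operatorname{cd}X\le(i-1)+(k-i)=k-1.\qquad∎$$

## 4. Theorem A

**Corollary 4.** *Theorem A of [6] is true for $k=1$ and false for each pair $2\le k<n$. For a given tuple, its conclusion holds exactly when $(*_k)$ does. In particular, the conclusion holds whenever $\kappa_{n-k}<\kappa_{n-k+1}<\dots<\kappa_n$.*

*Proof.* The last two assertions are immediate from the Main Theorem. For $k=1$, the hypothesis $\kappa_{n-1}<\operatorname{cf}\kappa_n$ implies $\kappa_n\ge\aleph_1$, which is $(*_1)$.

For $2\le k<n$, take
$$\vec\kappa=(\underbrace{\aleph_0,\dots,\aleph_0}_{n-k+1},\underbrace{\aleph_1,\dots,\aleph_1}_{k}).$$
The hypotheses of Theorem A hold, since $\aleph_0<\operatorname{cf}\aleph_1$ and $2^{\aleph_0}\ge\aleph_1$. But $X$ is a union of $\aleph_1$ compact open sets, so $H^k(X)=0$ by Lemma 2. ∎

**Where the original proof fails.** Section 3 of [6] claims that certain components of a coboundary are constant, as functions of the last $k$ coordinates $\vec y$, on a cofinal set. For $k\ge2$, the threshold $\beta(\vec x,j)$ used there also depends on the coordinates of $\vec y$ other than $y_j$. Moreover, a summand that is independent of $y_j$ can still depend on those other coordinates.

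In fact, the cocycle constructed there is a coboundary when $k\ge2$. In our notation, its only nonzero components are $f_{T\cup\{a\}}=v$ for $a\le m$, where $v$ is one function of $x_0,\dots,x_{m+1}$. Since $v$ does not involve $x_n$, we may define a cochain by $g_{(T\setminus\{n\})\cup\{a\}}=v$ for $a\le m$, with all other components zero. Then $dg=f$.

## 5. Theorems B and C

Let $0\le k\le n$. Following [6], a partition $Y_0,\dots,Y_n$ of $X$ is *$k$-sheer* if, for every $A\subseteq\{0,\dots,n\}$ with $|A|\ge k+1$:

* (i) $Y_j\cap D_A$ is clopen in $D_A$ for each $j\notin A$;
* (ii) every $x$ with $\{j:x_j\ne\infty\}=A$ has a neighbourhood contained in $\bigcup_{j\in A}Y_j$.

The definition in [6] also allows $k=-1$, but no such partitions exist. Since $X(\vec\lambda)^-$ is closed in $X$ whenever $\vec\lambda\le\vec\kappa$, the following statement contains Theorem B.

**Corollary 5.** *If some partition of $X$ satisfies (ii) for all $|A|\ge k+1$, then $H^{k+1}(X)=0$, and $H^k(X)\to H^k(Z)$ is onto for every closed $Z\subseteq X$.*

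*Proof.* Suppose $(*_{k+1})$ holds. Take $\delta$ and $I_i$ from §2 with $k+1$ in place of $k$. The sets
$$Q_i=\delta^{-1}\Bigl(\bigcup_{j\in I_i}Y_j\Bigr),\qquad 0\le i\le k+1,$$
partition $P_{k+1}$. The complement of each $I_i$ has at least $k+1$ elements. So by (L) and (ii), $Q_i$ meets every $i$-line in a finite set. The equation $1_{E_{k+1}}=\sum_i1_{E_{k+1}\cap Q_i}$ now contradicts Lemma 1.

Thus $(*_{k+1})$ fails, and $H^{k+1}(X;\mathcal F)=0$ for every sheaf $\mathcal F$. Let $\iota:Z\to X$ be the inclusion, and let $\mathcal K$ be the kernel of the surjection of sheaves $\mathbb F_2\to\iota_*\mathbb F_2$. The exact sequence
$$H^k(X)\to H^k(Z)\to H^{k+1}(X;\mathcal K)=0$$
gives surjectivity. ∎

The precise hypothesis of Theorem C is as follows. There are a set $B$ of $k+1$ indices, with complement $B^c$, and a continuous map
$$\psi:X(\vec\kappa|_{B^c})^-\to\check C^{k-1}\bigl(X(\vec\kappa|_B)^-\bigr),$$
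where cochains carry the compact-open topology. The map $d\psi$ is assumed to extend continuously to $(\infty,\dots,\infty)$, with value there a $k$-cocycle that is not a coboundary.

In particular, the hypothesis implies $H^k(X(\vec\kappa|_B)^-)\ne0$. This alone is enough, so the following statement contains Theorem C.

**Corollary 6.** *If $|B|=k+1$ and $H^k(X(\vec\kappa|_B)^-)\ne0$, then $H^k(X)\ne0$.*

*Proof.* For $k=0$, the constant function $1$ shows that $H^0(X)\neq0$. Let $k\ge1$ and $B=\{b_0<\dots<b_k\}$. Part 2, applied to $\vec\kappa|_B$, gives $\kappa_{b_i}\ge\aleph_i$ for $1\le i\le k$. Since $b_i\le n-k+i$, condition $(*_k)$ holds for $\vec\kappa$. Apply part 1. ∎

## 6. Schachner's questions

The first question in [6, §6] asks whether ZFC decides the vanishing of $H^k(X(\vec\kappa)^-)$ for all $\vec\kappa$. The Main Theorem gives a ZFC criterion that depends only on how the last $k$ cardinals compare with $\aleph_1,\dots,\aleph_k$.

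The second question concerns $H^1$ for the tuples $(\aleph_1,\aleph_2,\aleph_2)$, $(\aleph_2,\aleph_2,\aleph_2)$ and $(\aleph_1,\aleph_2,\aleph_3)$. For $n\ge1$, the Main Theorem says that $H^1(X)\ne0$ if and only if $\kappa_n$ is uncountable. All three groups are therefore nonzero in ZFC.
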